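# Width of immobile kinks in the disordered sine-Gordon model: Exact crossover, freezing and vacuum instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study kinks pinned by $\delta$-correlated disorder of intensity $\eta$ in a sine-Gordon system of length $R$, without a trial function. The average width is found in closed form through order $\eta^2$ for every value $\beta\ge0$ of the Jaynes conjugate parameter. Narrowing turns into broadening at a single point, $\beta_{cr}\approx0.4985$. We also solve the nonperturbative regime $\eta^2\ln R\to s$, $\beta\eta/2\to\gamma$. For $s<8/3$ the occupied state converges to an explicit double sine-Gordon kink, whose width grows with $\gamma$ and then freezes at a value fixed by $s$. For $s>8/3$ the integral that defines the width diverges exponentially.

## I. INTRODUCTION

The competition between nonlinearity and disorder is a long-standing theme of soliton physics [1,2]. A basic example is a long Josephson junction with a random critical current. A damped kink comes to rest in one of many potential wells and is deformed by it. Its mean width therefore depends on how the wells are populated.

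Mingaleev, Gaididei, Majerníková and Shpyrko [3] described this population by the Jaynes weight [4] $e^{-\beta\mu}$, where $2\eta\mu$ is the pinning energy. They obtained
$$L\approx1+(0.193\beta-0.059)\eta+\frac{\pi^2}{180}\eta^2, \tag{1}$$
and hence a crossover from nonmonotonic to monotonic behavior at $\beta\approx0.3$. For the deepest well of a long system their leading correction is $0.28\,\eta\ln^{1/2}R$. These results rest on a two-parameter trial function, a numerically fitted conditional average and, for Eq. (1), a linearization in $\beta$.

Related methods were later applied to depinning in modulated disorder [5]. The closest rigorous work known to us is that of Morfe and Wagner [6]. They showed by large deviations that rare fluctuations lower the Allen-Cahn interface energy in exponentially long samples. Their coefficient is a bounded positive random checkerboard, and the limiting energy is expressed through a rate function. For the linear Schrödinger operator with white noise, the optimal fluctuation and the constant $8/3$ are classical [7].

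In the present paper we treat the full field equation. We replace Eq. (1) by the exact expansion (26)–(28), with an error bound. We then determine the entire profile of the occupied kink when its deformation is of order one, Eqs. (35) and (36), and show that the range of this law is sharp. The second part combines the rare-event picture of Refs. [6,7] with the freezing mechanism of Derrida's random energy model [8].

Section II introduces an exact collective coordinate and bounds the number of wells. Section III derives the width, first for fixed $\beta$ and then for exponentially long systems. Section IV summarizes the results.

## II. EXACT COLLECTIVE COORDINATE APPROACH

The static energy is
$$E[\phi]=E_0[\phi]-\int hu\,dx,\qquad E_0[\phi]=\int\Big(\tfrac12\phi'^2+u\Big)dx,\qquad u=1-\cos\phi . \tag{2}$$
Here $h=\eta\epsilon$ on $[0,R]$ and $h=0$ elsewhere, and $\epsilon$ is centered Gaussian noise with $\langle\epsilon(x)\epsilon(x')\rangle=\delta(x-x')$. Static states obey
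$$\phi''=(1-h)\sin\phi . \tag{3}$$
In the variables $\phi$ and $\phi'+\sin\phi\int_0^xh$ this is an ordinary differential system with continuous coefficients. The clean kink is $\phi_K=4\arctan e^x$, with energy 8. We use the two widths of Ref. [3], where the first is called $L_{cos}$:
$$L=\frac14\int u\,dx,\qquad L_{der}=8\Big(\int\phi'^2dx\Big)^{-1}. \tag{4}$$
Below, $C$ and $c$ denote positive constants independent of $\eta$ and $R$. Integration by parts on unit intervals gives
$$\Big|\int hF\Big|\le C\|h\|_*\int(|F|+|F'|),\qquad \|h\|_*=\sup_{|x-x'|\le1}\Big|\int_x^{x'}h\Big| . \tag{5}$$

We define the effective random potential as the energy needed to create a kink centered at $X$:
$$V(X)=\min\{E[\phi]:\phi-\phi_K\in H^1,\ \phi(X)=\pi\}-E_{vac},\qquad E_{vac}=\inf_{\phi\in H^1}E[\phi]. \tag{6}$$
The folding $\phi\to\arccos\cos\phi$ preserves $E$, so $V\ge0$. It also lets us take $\phi\in[0,\pi]$ to the left of $X$ and $\phi\in[\pi,2\pi]$ to the right. The direct method then gives a minimizer $\phi^X$ that solves Eq. (3) on each side. It touches none of $0,\pi,2\pi$ for $x\ne X$, since tangency would make it constant.

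This solution is unique for every realization, by a version of the concavity argument for equations with indefinite weight [9]. The solutions rising from zero equal $\phi_K(x+a)$ for $x\le0$. Call $a$ admissible if the solution stays in $(0,\pi)$ until it reaches $\pi$ at some point $X(a)$. The admissible set is open and contains $[0,\infty)$. With $Q=(1-h)\cos\phi$, the functions $\psi=\partial_a\phi$ and $w=\sin\phi$ satisfy
$$\psi''=Q\psi,\qquad w''=(Q-\phi'^2)w,\qquad(\psi'w-\psi w')'=\phi'^2w\psi . \tag{7}$$
Thus $\psi/w$ increases, $\psi>0$ up to and including $X$, and $dX/da<0$. At a finite right endpoint of an admissible interval, $X(a)$ would stay bounded, so that endpoint would itself be admissible. Hence there is only one such interval, and $X$ determines $a$. The right side is treated in the same way.

Let $p_\pm>0$ be the slopes of $\phi^X$ at $X\pm0$. The Hamilton-Jacobi relation, applied to smoothed $h$ and passed to the limit, gives
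$$V'(X)=\tfrac12(p_+^2-p_-^2). \tag{8}$$
Since $\phi^X$ is continuous in $X$, a point $X_m$ is a local minimum of $V$ exactly when $\phi^{X_m}$ is a local minimizer of $E$. These states, with $X_m\in[0,R]$, are the immobile kinks.

To count them in a cell $J=[k,k+1]$, let $\chi$ be the indicator of $[k+2,k+3]$. Near the right end of the sample we use the mirror construction. Write $\epsilon=\epsilon_\perp+\tau\chi$, where $\tau$ is independent of $\epsilon_\perp$ and has the standard normal density $n(\tau)$. Let $\psi_\pm$ be the positive decaying solutions just found, normalized by $\psi_\pm(X)=1$. Linearizing Eq. (3), we obtain for $D=\ln(p_+/p_-)$
$$\partial_XD=\psi_-'(X)-\psi_+'(X),\qquad \partial_\tau D=-\frac{\eta}{p_+}\int\chi\,|w|\,\psi_+\,dx . \tag{9}$$

Suppose $\|h\|_*\le M$. Within unit distance of any point there is a point with $|\phi'|\le2\pi$. Integrating Eq. (3) from the nearest such point, over a stretch where $\phi$ is monotone, gives $|\phi'|\le C(1+M)$. So both potentials in Eq. (7) have norm $\|\cdot\|_*$ at most $A=C(1+M)^2$.

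On $(X,\infty)$ the logarithmic derivatives of $\psi_+$ and $|w|$ are at least $-4A$, since otherwise the Riccati equation would blow up within unit distance. The mirror bound holds for $\psi_-$. Gronwall's inequality also gives $|w|'\ge p_+/2$ for $0<x-X<1/(3A)$. Therefore $\partial_XD\le8A$ and $|\partial_\tau D|\ge\eta e^{-CA}$.

Because $\partial_\tau D<0$, the set $D=0$ is a $C^1$ graph $\tau=\theta(X)$. By Sard's theorem the zeros of $D$ are almost surely simple. Changing the variable from $\tau$ to $X$ gives a Rice formula [10],
$$\Big\langle\sum_{X_m\in J}F\Big\rangle=\int_JdX\,\Big\langle F\,\frac{(\partial_XD)_+}{|\partial_\tau D|}\,n(\tau)\Big|_{\tau=\theta(X)}\Big\rangle_\perp , \tag{10}$$
where the integrand is zero if there is no root. Now use $n(\theta)\le C\int_{\theta-1}^{\theta+1}n$. For any event $\mathcal A\subset\{\|h\|_*\le M\}$, the number $\mathcal N_J$ of minima in $J$ satisfies
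$$\langle\mathcal N_J1_{\mathcal A}\rangle\le\eta^{-1}e^{C(1+M)^2}P(\mathcal A^+),\qquad \mathcal A^+=\{h+\eta\tau\chi:\ h\in\mathcal A,\ |\tau|\le1\}. \tag{11}$$

## III. RESULTS FOR IMMOBILE KINKS

We begin with the ensemble of Ref. [3], in which the mean density of minima is multiplied by the Jaynes factor:
$$\bar L=\frac{\langle\sum_mL\,e^{-\beta\mu}\rangle}{\langle\sum_me^{-\beta\mu}\rangle},\qquad\mu=\frac{V(X_m)-8}{2\eta}. \tag{12}$$
Let $\beta\ge0$ be bounded, and let $\eta^{-3}\le R\le\eta^{-p}$ for any fixed $p$. We write $\tilde O(\eta^j)$ for a quantity bounded by $\eta^{j-o(1)}$.

For small $\|h\|_*$, Eq. (5) gives $E_{vac}=0$, $|V-8|\le C\|h\|_*$ and $E_0[\phi^X]\le8+C\|h\|_*$. Together with $V\ge0$, this shows that $e^{-\beta\mu}\le e^{C\|h\|_*/\eta}$ for every realization. Also $L\le1+R/2$. By Eq. (11), the realizations with $j<\|h\|_*/\eta\le j+1$ contribute at most
$$CR^3\eta^{-1}\exp[Cj+C\eta^2j^2-cj^2]$$
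to either average in Eq. (12). We may therefore assume $\|h\|_*\le\eta\ln^{3/4}(1/\eta)$, at a cost smaller than any power of $\eta$.

For these realizations it is convenient to relabel the kinks by a smooth coordinate. Put
$$y=\tanh x,\qquad\rho=2\,\mathrm{sech}^2x,\qquad\sigma=-\rho'',\qquad\omega=-\tfrac12x\rho',$$
and let $(\cdot,\cdot)$ be the $L^2$ product. Replace $1-h$ by $m-h$ in the energy. Minimize locally over $\phi=\phi_K+\delta\phi$ with $\delta\phi\perp\rho'\sin\phi_K$, where $\phi_K$ and $\rho'$ have the argument $\sqrt m(x-X)$. The clean Hessian is coercive on this subspace. By Eq. (5) and the implicit function theorem, the minimum $\tilde V(X,m,h)$ is smooth, with bounds uniform in $R$.

At $m=1$ the minima of $\tilde V$ are the local minimizers of $E$ close to a translate of $\phi_K$. These are the kinks of Sec. II. Indeed, $\phi^X$ is close to $\phi_K(x-X)$ because $E_0[\phi^X]$ is close to 8. It is the only nearby piecewise solution with $\phi(X)=\pi$, because the Hessian is also coercive under that constraint.

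At a critical point, $4L=\partial_m\tilde V$. Rescaling $x$ gives
$$\tilde V(0,m,h)=\sqrt m\,\tilde V\big(0,1,m^{-1}h(\cdot/\sqrt m)\big). \tag{13}$$
With $\delta\phi=\phi_K'\xi$, the second-order energy is $\int(\rho\xi'^2-h\rho'\xi)$. Let $\Pi$ be the projector onto the complement of $\rho'$. The linear response of $u$ to a perturbation $f$ is then the symmetric operator
$$Tf=\rho'\xi,\qquad-2(\rho\xi')'=\rho'\,\Pi f,\qquad(Tf,\rho')=0 . \tag{14}$$
In particular $T\rho'=0$. Put $U=(\tilde V-8)/\eta$ and measure $x$ from $X$. Up to $\tilde O(\eta^2)$,
$$\begin{aligned}U&=-(\epsilon,\rho)-\tfrac12\eta S_{\epsilon\epsilon},& U'&=(\epsilon,\rho')-\eta S_{\epsilon\epsilon'},\\ U''&=(\epsilon,\sigma)+\eta G_{\epsilon\epsilon},& 4(L-1)/\eta&=(\epsilon,\omega)+\eta B_{\epsilon\epsilon}.\end{aligned} \tag{15}$$
The symmetric forms here follow from translation and from Eq. (13):
$$S_{f\tilde f}=(f,T\tilde f),\qquad G_{ff}=-S_{f'f'}-S_{ff''},\qquad B_{ff}=\tfrac34S_{ff}+\tfrac12(Tf,xf'). \tag{16}$$

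By Eq. (11), kinks within $\ln^2\eta$ of the ends change $\bar L$ by $\tilde O(\eta^3)$. For the others the kernels in Eq. (15) decay exponentially, so $\epsilon$ may be taken as white noise on the whole line.

We now apply the change of variable (10) to $U'$ on cells of length $\eta^2$, taking $\tau$ to be the noise component along $\rho'$. The root is $\tau=\tilde O(\eta)$. Since $\rho'$ is orthogonal to $\rho,\sigma,\omega$, we may set $\tau=0$ to the required accuracy. Write
$$b=\beta/2,\qquad Y=(\epsilon,\sigma),\qquad M_2=(\rho',\rho')=\tfrac{64}{15},\qquad M_4=(\sigma,\sigma)=\tfrac{256}{21}.$$
The weighted density of minima, relative to white noise orthogonal to $\rho'$, is proportional to
$$e^{b(\epsilon,\rho)}\Big\{Y_+\Big[1-\eta\frac{S_{\epsilon\sigma}}{M_2}+\eta\frac b2S_{\epsilon\epsilon}\Big]+\eta\,1_{Y>0}\,G_{\epsilon\epsilon}\Big\}. \tag{17}$$
The three corrections come from $\partial_\tau U'$, the Jaynes factor and $U''$, respectively. Expanding $(U'')_+$ makes an error $\tilde O(\eta)$ on an event of probability $\tilde O(\eta)$. The mean error of Eq. (17) is therefore $\tilde O(\eta^2)$.

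To generate the observable $(\epsilon,\omega)$, replace $b\rho$ in the exponent by $f=b\rho+\lambda\omega$. This shifts the mean of the noise to $f$. Let $N$ be the normal distribution function, and define
$$\Psi(t)=n(t)+tN(t),\qquad r_k=\frac{\Psi^{(k)}(t)}{\Psi(t)},\qquad c_k=\frac{r_k}{M_4^{k/2}},\qquad t=\frac{(f,\sigma)}{\sqrt{M_4}} . \tag{18}$$
Then $\langle Y_+\rangle=\sqrt{M_4}\,\Psi(t)$. For any quadratic form $K$, Gaussian integration by parts gives
$$\langle F(Y)K_{\epsilon\epsilon}\rangle=\langle F\rangle(K_{ff}+\mathrm{tr}\,K)+2\langle F'\rangle K_{f\sigma}+\langle F''\rangle K_{\sigma\sigma}, \tag{19}$$
where the trace is over the complement of $\rho'$.

By stationarity the full trace of $G$ vanishes, so $\mathrm{tr}\,G=-G_{\rho'\rho'}/M_2=S_{\sigma\sigma}/M_2$. By Eq. (13) the mean second-order energy scales as $1/m$, so $\mathrm{tr}\,B=\frac12\mathrm{tr}\,T$. Thus $\bar L=1+a_1\eta+a_2\eta^2+\tilde O(\eta^3)$, where, at $\lambda=0$,
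$$\begin{aligned}4a_1&=b(\omega,\rho)+c_1(\omega,\sigma),\\4a_2&=\tfrac12\mathrm{tr}\,T+b^2B_{\rho\rho}+2bc_1B_{\rho\sigma}+c_2B_{\sigma\sigma}+\partial_\lambda W .\end{aligned} \tag{20}$$
Here $\eta W$ is the relative correction to the total mass of (17). The term $c_1\mathrm{tr}\,G$ cancels against part of the Jacobian. Up to a term independent of $\lambda$,
$$W=-\frac{S_{f\sigma}}{M_2}+\frac b2\big(S_{ff}+2c_1S_{f\sigma}+c_2S_{\sigma\sigma}\big)+c_1G_{ff}+2c_2G_{f\sigma}+c_3G_{\sigma\sigma}. \tag{21}$$

All the integrals are elementary in the basis $e_k=\rho y^k$. One has
$$\begin{gathered}e_k'=ke_{k-1}-(k+2)e_{k+1},\qquad\sigma=2e_0-6e_2,\qquad x\sigma'=(24y^2-16)\,\omega,\\(e_j,e_k)=\frac{16}{(j+k+1)(j+k+3)}\quad(j+k\text{ even}),\\(\omega,e_k)=\tfrac43,\ \tfrac{28}{45},\ \tfrac{116}{315},\ \tfrac{388}{1575}\quad(k=0,2,4,6).\end{gathered} \tag{22}$$
Inserting $\xi=y,\,y^3,\,y^4,\,y^5$ into Eq. (14) gives
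$$\begin{gathered}Te_0=e_2,\qquad Te_1=0,\qquad Te_2=\tfrac13e_2+\tfrac29e_4,\\Te_3=\tfrac17\big(e_5-\tfrac5{21}e_1\big),\qquad Te_4=\tfrac16e_2+\tfrac19e_4+\tfrac1{10}e_6 .\end{gathered} \tag{23}$$

For the trace we use $S_{\epsilon\epsilon}=\int(2\rho)^{-1}\big(\int_x^\infty\rho'\,\Pi\epsilon\big)^2dx$. The inner integral is a Brownian bridge with variance $\frac14M_2[1-\frac14(5y^3-3y^5)^2]$. Hence
$$\mathrm{tr}\,T=\frac1{15}\int_{-1}^1(4+8y^2+12y^4-9y^6)\,dy=\frac{1634}{1575}. \tag{24}$$
The form $G$ corresponds to the operator $\hat Gf=(Tf')'-\frac12[Tf''+(Tf)'']$, for which
$$\hat G\rho=-e_0+9e_2-\tfrac{32}3e_4,\qquad\hat G\sigma=-\tfrac{40}{49}e_0+\tfrac{414}{49}e_2-\tfrac{160}7e_4+10e_6 . \tag{25}$$
The required matrix elements are as follows.

| | $\rho\rho$ | $\rho\sigma$ | $\sigma\sigma$ | $\omega\rho$ | $\omega\sigma$ |
|---|---|---|---|---|---|
| $S$ | 16/15 | −64/105 | 256/315 | 28/45 | −464/945 |
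| $G$ | −64/105 | −1024/315 | 115712/169785 | 64/189 | −1312/735 |
| $B$ | 8/45 | −464/945 | 2816/4725 | | |

We substitute them into Eqs. (20) and (21), using $(\omega,\sigma)=-16/15$ and $\partial_\lambda t=(\omega,\sigma)/\sqrt{M_4}$. This gives our first result. *Uniformly for bounded $\beta\ge0$ and $\eta^{-3}\le R\le\eta^{-p}$,*
$$\boxed{\bar L=1+a_1\eta+a_2\eta^2+O(\eta^{3-o(1)})} \tag{26}$$
*where $t=2\sqrt{21}\,\beta/15$ and*
$$a_1=\frac{25t-7r_1}{20\sqrt{21}}, \tag{27}$$
$$4a_2=\frac{1331}{2100}+\frac{15}{28}t^2-\frac{47}{252}t\,r_1-\frac{1537}{6300}r_2+\frac{t^2r_1'}{14}+\frac{t\,r_2'}8-\frac{113}{23100}r_3' . \tag{28}$$

Since $\Psi$ is log-concave, $r_1$ decreases and $a_1$ increases strictly. Its only zero is the root of $25t\Psi(t)=7N(t)$, namely
$$t\approx0.3046,\qquad\beta_{cr}\approx0.4985 .$$
The width $L_{der}$ has the same $a_1$, and so the same $\beta_{cr}$. Indeed, $4L+4/L_{der}=\tilde V-\eta\partial_\eta\tilde V=8+\tilde O(\eta^2)$. The discarded realizations are covered by the Cauchy-Schwarz bound $L_{der}\le L$.

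The coefficient $a_2$ is always positive. From $t\,r_1+r_2=1$ and $r_3=-t\,r_2$ we get
$$t^2r_1'\ge-1,\qquad t\,r_2'\ge-t^2-\tfrac14,\qquad r_3'\le t^2,$$
so Eq. (28) gives $a_2>0.07$.

This establishes nonmonotonic behavior for the field equation itself. As $\beta\uparrow\beta_{cr}$, the value $\eta_*=-a_1/(2a_2)$ tends to zero. Fix the length $R=\eta_*^{-4}$. Then
$$\bar L-1=a_2(\eta^2-2\eta\eta_*)+o(\eta_*^2)\qquad\text{for }\eta_*/2\le\eta\le3\eta_* .$$
The width falls, passes through a minimum and rises above its clean value.

For equiprobable wells the coefficients are
$$a_1=-\frac{\sqrt{42\pi}}{120}\approx-0.0957,\qquad a_2=\frac{5471}{55440}\approx0.0987,$$
in place of $-0.059$ and $0.055$ in Eq. (1).

We turn to deep wells in long systems, where no expansion in $\eta$ is available. Let
$$\eta\to0,\qquad\eta^2\ln R\to s\in(0,\infty),\qquad\beta=2\gamma/\eta,\qquad0<\gamma\le\infty . \tag{29}$$
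In a given sample the kink occupies $X_m$ with probability proportional to $e^{-\gamma V(X_m)/\eta^2}$. The value $\gamma=\infty$ means the deepest well.

Write $h_X=h(\cdot+X)$, and say that noise profiles converge if their primitives converge locally uniformly. Put $I(f)=\frac12\int f^2$. In this metrizable topology the set $\mathcal K_s=\{I\le s\}$ is compact. Schilder's theorem [11] states that $\eta\epsilon$ lies in a given set with probability at most $\exp[-(\inf I-o(1))/\eta^2]$ if the set is closed, and at least $\exp[-(\inf I+o(1))/\eta^2]$ if it is open.

The upper bound also holds for the event that $h_X$ lies in the set for some $X$ in a given cell. This is because bounded shifts and truncations form a compact family of continuous maps that do not increase $I$. Summing over cells, we find that with probability tending to one *all* the translates $h_X$ lie within $o(1)$ of $\mathcal K_s$, as in Révész's functional law [12]. We call such samples typical. For them $\|h\|_*$ is bounded.

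Suppose first that $s<8/3$. The sharp inequality $\int(v'^2+v^2)\ge(4/\sqrt3)(\int v^4)^{1/2}$ [13] gives
$$\Big|\int fv^2\Big|\le\sqrt{3s/8}\;\|v\|_{H^1}^2\qquad(f\in\mathcal K_s).$$
Take a partition $\sum\chi_j^2=1$ into windows of large fixed length $\Delta$, with $\sum\chi_j'^2\le C/\Delta^2$. On each window a typical $h$ is close to an element of $\mathcal K_s$. Applying the last bound and Eq. (5) to $\chi_jv$ and summing, we obtain, for some $\kappa>0$,
$$\Big|\int hv^2\Big|\le(1-\kappa)\|v\|^2_{H^1}. \tag{30}$$
The choice $v=\sqrt2\sin(\phi/2)$ has $v^2=u$ and $v'^2\le\frac12\phi'^2$. Hence $E\ge\kappa E_0$ and $E_{vac}=0$.

It follows that the kink is determined by the nearby noise. Define
$$\mathcal V(f)=\inf\Big\{E_0[\phi]-\int fu:\ \phi-\phi_K\in H^1,\ \phi(0)=\pi\Big\}.$$
*If $h_X\to f$ along a sequence of typical samples and centers, then $V(X)\to\mathcal V(f)$, and a subsequence of the centered profiles converges in $H^1$ to a minimizer of $\mathcal V(f)$.*

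To prove this, shift $X$ to zero. Trial functions that are constant outside a bounded interval give $\limsup V\le\mathcal V(f)$. By Eq. (30), $E_0[\phi^X]$ is then bounded, so a subsequence has a weak limit $\phi$. Let $\chi$ be a slowly varying cutoff equal to one on $[-\Delta,\Delta]$. Applying Eq. (30) to $\sqrt{1-\chi^2}\,v$ gives, for the profile $\phi^X$,
$$V-\kappa E_0\ge(1-\kappa)\int_{-\Delta}^\Delta\big(\tfrac12\phi'^2+u\big)-\int h\chi^2u-\frac C\Delta .$$
Pass to the limit and then let $\Delta\to\infty$. The lower limit of the right side is at least $(1-\kappa)E_0[\phi]-\int fu$. Therefore $\phi$ is a minimizer, $V\to\mathcal V(f)$, and $E_0[\phi^X]\to E_0[\phi]$. The last fact makes the convergence strong.

The optimal well is found by completing two squares. For $0<g<1$,
$$E_0[\phi]-\int fu+\frac{I(f)}g=\int\Big(\tfrac12\phi'^2+u-\tfrac g2u^2\Big)+\frac1{2g}\int(f-gu)^2 . \tag{31}$$
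The first integral is a double sine-Gordon energy. By Bogomolny's argument [14], its only minimizer with $\phi(0)=\pi$ solves $\phi'=(2u-gu^2)^{1/2}$. Hence $\mathcal V+I/g$ has the unique minimizer $f_g=gu_g$, and the unique corresponding profile is
$$\varphi_g=\pi+2\arctan\big(\sqrt{1-g}\,\sinh x\big),\qquad u_g=\frac2{1+(1-g)\sinh^2x}. \tag{32}$$
Direct integration gives
$$\frac14\int u_g=\ell(g)\equiv\frac{\operatorname{artanh}\sqrt g}{\sqrt g},\qquad I(f_g)=2g\,[(1+g)\ell(g)-1]. \tag{33}$$

The cost $I(f_g)$ increases from $0$ to $\infty$. Let $g_s$ be the root of $I(f_g)=s$, and put
$$g=\min(\gamma,g_s),\qquad\mathcal F=\mathcal V+I/\gamma . \tag{34}$$
Then $f_g$ is the unique minimizer of $\mathcal F$ on $\mathcal K_s$. For $\gamma\le g_s$ this is Eq. (31). For $\gamma>g_s$, write $\mathcal F=(\mathcal V+I/g_s)-(1/g_s-1/\gamma)I$ and use $I\le s$.

It remains to show that such wells carry the statistical weight. Let $\gamma<\infty$. The following estimates hold with probability tending to one, for any $\delta>0$.

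For the lower bound, take $g'$ slightly below $g$. Uniqueness in Eq. (31) gives $\mathcal V(f_{g'}(\cdot\pm1))>\mathcal V(f_{g'})$. So whenever $h_k$ is close enough to $f_{g'}$, the potential $V$ has a local minimum in $(k-1,k+1)$ whose value is at most slightly above $\mathcal V(f_{g'})$. This closeness can be tested on a window of fixed length, and disjoint windows are independent. Since $I(f_{g'})<s$, the Schilder lower bound and Chebyshev's inequality supply at least $\exp[(s-I(f_{g'})-o(1))/\eta^2]$ such minima. The total weight is thus at least
$$\exp\{[s-\gamma\mathcal F(f_g)-\delta]/\eta^2\}.$$

For the upper bound, take a sufficiently small neighborhood of any $f\in\mathcal K_s$. By Eq. (11), the Schilder upper bound and Markov's inequality, at most $\exp[(s-I(f)+\delta/2)/\eta^2]$ minima have $h_{X_m}$ in it. Their energies are close to $\mathcal V(f)$, so their weight is at most
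$$\exp\{[s-\gamma\mathcal F(f)+\delta]/\eta^2\}.$$
For $f\ne f_g$ and small $\delta$ this is a vanishing fraction of the total. Finitely many such neighborhoods cover $\mathcal K_s$ outside any neighborhood of $f_g$. For $\gamma=\infty$ the same covering shows directly that all these wells are shallower than those constructed above.

We have obtained our second result. *In the limit (29) with $s<8/3$, the occupied kink satisfies*
$$\boxed{\|\phi^{X_m}(\cdot+X_m)-\varphi_g\|_{H^1}\to0,\qquad g=\min(\gamma,g_s)} \tag{35}$$
*in probability. In particular,*
$$L\to\frac{\operatorname{artanh}\sqrt g}{\sqrt g},\qquad L_{der}\to\frac2{1+(1-g)\ell(g)},\qquad V\to6+(2-6g)\ell(g). \tag{36}$$

The width increases strictly with $\gamma$ up to $\gamma=g_s$, where it freezes at the value for the deepest well. That value increases strictly with $s$. For small $s$ it is $1+\sqrt{s/24}+O(s)$, so the coefficient of $\eta\ln^{1/2}R$ is $0.204$, in place of $0.28$. As $s\to8/3$, one has $g_s\approx0.767$ and $L\approx1.55$.

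The two results can be checked against each other. For small $g=\beta\eta/2$, Eq. (36) gives $L=1+\beta\eta/6+\beta^2\eta^2/20+\dots$. These are exactly the large-$\beta$ forms of Eqs. (27) and (28).

Finally, let $s>8/3$. The profile $f=(2+\delta)\,\mathrm{sech}^2x$ has cost $I=\frac23(2+\delta)^2$. It gives negative energy to a small multiple of $\mathrm{sech}\,x$, cut off at large distance. For small $\delta$, the sample therefore contains at least $\exp[(s-I-o(1))/\eta^2]$ disjoint windows, in each of which a bump lowers $E$ by a fixed amount. Add these bumps to a trial kink at $X$. Since Eq. (5) gives $E\ge-C\int u$, the width of $\phi^X$ is at least a constant times their number.

Conversely, fix $s'<8/3$ and repeat the proof of Eq. (30). Call a window exceptional if $h$ is not close to $\mathcal K_{s'}$ on it. There are at most $\exp[(s-s'+\delta)/\eta^2]$ such windows. On each of them $|\int h\chi_j^2v^2|\le\frac12\|\chi_jv\|_{H^1}^2+C$, because $v$ is bounded. As $E[\phi^X]\le C$, the energy $E_0[\phi^X]\ge4L$ is at most a constant times this exponential. Thus, *for $s>8/3$ and uniformly over all wells,*
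$$\eta^2\ln L\to s-\tfrac83 \tag{37}$$
*in probability.* The range of Eq. (35) is therefore sharp.

## IV. CONCLUSION

We have determined the width of immobile kinks directly from the disordered sine-Gordon equation. The change from narrowing to broadening predicted in Ref. [3] is present, but it occurs at $\beta_{cr}\approx0.4985$ rather than $0.3$. The quadratic term depends on $\beta$ and is always positive, which makes the width nonmonotonic just below $\beta_{cr}$.

In long systems the kink leaves the family of rescaled sine-Gordon profiles and takes the double sine-Gordon shape (32). Its parameter is limited either by the statistics, $g=\beta\eta/2$, or by the deepest available well, $g=g_s$. Beyond $\eta^2\ln R=8/3$ the vacuum is unstable in exponentially many places, and $L$ measures their number rather than the kink core.

For a Josephson junction, Eq. (36) gives the Josephson energy $4L$ and the magnetic energy $4/L_{der}$ of a strongly pinned vortex. A second harmonic is known to arise from averaging a rapidly alternating critical current [15]. Here it arises from the selection of rare wells.

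All the results are weak-disorder asymptotics for long sine-Gordon systems. They do not cover the short samples simulated in Ref. [3], the borderline $s=8/3$, or the $\phi^4$ model.
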